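\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=28mm]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\sS}{\mathsf{S}}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\des}{des}

\begin{document}

\title[$(q,t)$-chromatic symmetric functions from colorings]
{$(q,t)$-chromatic symmetric functions, one vertex at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

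\begin{abstract}
Hikita defined the $(q,t)$-chromatic symmetric function of a unit interval graph by a product of partial symmetrizers in the affine Hecke algebra of type $A$, and determined it by means of the modular law. We give a short direct proof of all his main theorems. On a spherical vector of any module, the $i$-th partial symmetrizer chooses the color of the $i$-th vertex. The product therefore expands term by term into the chromatic quasisymmetric function of the Bernstein elements. Neither the modular law nor the characterization theorem of Abreu--Nigro is used.
\end{abstract}

\maketitle

\section{Introduction}

Shareshian--Wachs \cite{SW16} refined Stanley's chromatic symmetric function \cite{Sta95} to a series $\bX_\Gamma(t)$ which counts the proper colorings of a graph $\Gamma$ by their ascents. For unit interval graphs, Kato \cite{Kat24} realized $\bX_\Gamma(t)$ through the geometric Satake correspondence and deduced a formula for $\bX_\Gamma(1)$ in terms of the affine Weyl group. Hikita \cite{Hik25} lifted this formula to the affine Hecke algebra and arrived at a two-parameter symmetric function $\bX_\Gamma(q,t)$. Its value at $q=\infty$ led to his proof of the Stanley--Stembridge conjecture \cite{Hik24}. The purpose of this paper is to give a simpler proof of the three main theorems of \cite{Hik25}.

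We begin with their statements; the remaining notation is fixed in Section~\ref{Sec_prelim}. Let $K=\Q(q,t)$. The affine Hecke algebra $\HH_m$ of $GL_m$ has generators $T_i$ $(i\in\Z/m\Z)$ and $\Pi^{\pm1}$, and a level one action $\bullet$ on Laurent polynomials in $X_1,\ldots,X_m$. The variables are extended to all integer indices by $X_{i+m}=q^{-1}X_i$. A unit interval graph $\Gamma$ on $n$ vertices is encoded by a weakly increasing sequence of integers $\se=(\se(1),\ldots,\se(n))$ with $0\leq\se(i)<i$. For $e<i$, put
\begin{align*}
 \sS^{(m)}_{i,e}\coloneqq\sum_{j=i}^{m+e}T_{j-1}^{-1}\cdots T_{i+1}^{-1}T_i^{-1},
\end{align*}
where the term $j=i$ is $1$ and an empty sum is $0$, and put
\begin{align*}
 \bX^{(m)}_\Gamma(q,t)\coloneqq t^{n(m-1)}\,\sS^{(m)}_{1,\se(1)}\cdots\sS^{(m)}_{n,\se(n)}\bullet(X_1\cdots X_n).
\end{align*}

\begin{main}[Hikita]\label{Main_A}
The following hold for every unit interval graph $\Gamma$.
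\begin{enumerate}
 \item $\bX^{(m)}_\Gamma(q,t)$ belongs to $\Z[q^{-1},t^{\pm1}][X_1,\ldots,X_m]^{\Sym_m}$.
 \item For $0<m'<m$, the truncation $\pi_{m,m'}$ sends $\bX^{(m)}_\Gamma(q,t)$ to $\bX^{(m')}_\Gamma(q,t)$. Thus these polynomials define a symmetric function $\bX_\Gamma(q,t)\in\Lambda$.
 \item $\bX_\Gamma(1,t)=\mathbf N(\bX_\Gamma(t))$, where $\mathbf N$ is the algebra automorphism of $\Lambda$ with $\mathbf N(e_r)=t^{\binom r2}e_r$.
\end{enumerate}
\end{main}

The second theorem describes $\bX_\Gamma(q,t)$ for all $q$. Let $Y_1,\ldots,Y_m\in\HH_m$ be the Bernstein elements, and consider the linear map
\begin{align*}
 \sq_{(m)}:K[Y^{\pm1}]_{(m)}\longrightarrow K[X^{\pm1}]_{(m)},\qquad F(Y)\longmapsto F(Y)\bullet1.
\end{align*}
We write $\bY_\Gamma(t)$ for $\bX_\Gamma(t)$ with each $X_i$ replaced by $Y_i$.

\begin{main}[Hikita]\label{Main_B}\leavevmode
\begin{enumerate}
 \item The maps $\sq_{(m)}$ are bijective. On polynomials they commute with truncation, and they induce a linear isomorphism $\sq:K[Y]_{(\infty)}\to K[X]_{(\infty)}$.
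 \item The commutative associative product $F\star G\coloneqq\sq(\sq^{-1}(F)\,\sq^{-1}(G))$ on $K[X]_{(\infty)}$ preserves $\Lambda$. If $F$ or $G$ is symmetric, it becomes the ordinary product at $q=1$.
 \item $\bX_\Gamma(q,t)=\sq(\bY_\Gamma(t))$ for every unit interval graph $\Gamma$.
 \item $\sq(e_\lambda(Y))=t^{\sum_i\binom{\lambda_i}2}e^{(q,t)}_\lambda(X)$ for every partition $\lambda=(\lambda_1,\ldots,\lambda_l)$, where $e^{(q,t)}_\lambda\coloneqq e_{\lambda_1}\star\cdots\star e_{\lambda_l}$.
\end{enumerate}
\end{main}

The third theorem concerns $q=\infty$. Write $\bX_\Gamma(t)=\sum_{\lambda\vdash n}c_\lambda(\Gamma;t)e_\lambda(X)$, and put $|\se|=\sum_i\se(i)$ and $|\se_\lambda|=\sum_{i<j}\lambda_i\lambda_j$.

\begin{main}[Hikita]\label{Main_C}
Let $\Gamma$ be the unit interval graph on $n$ vertices encoded by $\se$. Then
\begin{enumerate}
 \item $\displaystyle\lim_{q\to\infty}\bX_\Gamma(q,t)=t^{\binom n2-|\se|}\,[n]_t!\,e_n(X)$,
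 \item $\displaystyle\lim_{q\to\infty}e^{(q,t)}_\lambda(X)=\frac{[n]_t!}{\prod_i[\lambda_i]_t!}\,e_n(X)$ for every $\lambda\vdash n$,
 \item $\displaystyle\sum_{\lambda\vdash n}t^{|\se|-|\se_\lambda|}\frac{c_\lambda(\Gamma;t)}{\prod_i[\lambda_i]_t!}=1$.
\end{enumerate}
\end{main}

The central assertion is Theorem~\ref{Main_B}(3). Its proof in \cite{Hik25}, the only one we know of, is indirect. One shows that $\bX^{(m)}_\Gamma(q,t)$ is symmetric and $\star$-multiplicative, computes it for complete graphs, and verifies both forms of the modular law. One then applies the theorem of Abreu--Nigro \cite{AN21} that these properties characterize the chromatic quasisymmetric function. The modular law is used again for Theorems~\ref{Main_A}(2) and~\ref{Main_C}(1).

We instead expand the operator
\begin{align*}
 \sS^{(m)}_\se\coloneqq t^{n(m-1)}\,\sS^{(m)}_{1,\se(1)}\cdots\sS^{(m)}_{n,\se(n)}\Pi^n
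\end{align*}
as a sum over colorings. Let $\bY^{(m)}_\Gamma(t)\in\HH_m$ be the truncation of $\bY_\Gamma(t)$ to $Y_1,\ldots,Y_m$.

\begin{main}\label{Main_D}
Let $v$ be an element of an arbitrary $\HH_m$-module such that $T_iv=tv$ for $1\leq i<m$. Then
\begin{align*}
 \sS^{(m)}_\se\,v=\bY^{(m)}_\Gamma(t)\,v.
\end{align*}
\end{main}

The proof rests on one formula. Write permutations in one-line notation and put $\tau_w=t^{-\ell(w)}T_w$. Then
\begin{align*}
 \tau_{w_1w_2\cdots w_m}\Pi=t^{1-w_1}\,Y_{w_1}\,\tau_{w_2\cdots w_mw_1}.
\end{align*}
We read $\sS^{(m)}_\se$ from left to right, and store the colors of the earlier neighbors of the current vertex at the end of $w$. The next partial symmetrizer brings one of the other letters $b$ to the front. Then $\Pi$ produces the factor $Y_b$ and moves $b$ to the end. Each proper coloring arises once, and nothing cancels. The whole argument consists of Lemma~\ref{Lem_rotation} and Section~\ref{Sec_chromatic}, together with Lemma~\ref{Lem_q} to pass from descents to ascents.

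For the level one representation, Theorem~\ref{Main_D} gives Theorem~\ref{Main_B}(3). For a one-dimensional representation, it gives Theorem~\ref{Main_C}(3). The other assertions need only elementary properties of $\sq$, which are proved in full in Section~\ref{Sec_quantum}.

Several ingredients come from earlier work. The formula for $\tau_w\Pi$ is the type $A$ case of the fact that elements of length zero permute the Bernstein--Lusztig basis, which is familiar from alcove walks \cite{Ram06,Gor07}. Recursions which prescribe the colors of a set of boundary vertices were used by Carlsson--Mellit \cite{CM18} for partial Dyck paths. On the geometric side, Kamnitzer \cite{Kam24} treats Kato's varieties as towers of projective bundles whose torus fixed points are proper colorings, and our recursion can be regarded as a Hecke algebra counterpart of that picture. Finally, Lemma~\ref{Lem_q}, Proposition~\ref{Prop_q=1} and Lemma~\ref{Lem_sym} are proved essentially as in \cite{Hik25}. The other results of Section~\ref{Sec_quantum} are also due to Hikita, and we give shorter proofs of them.

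\section{Preliminaries}\label{Sec_prelim}

\subsection{Notations}

We write $[m]=\{1,\ldots,m\}$, $[r]_t=(1-t^r)/(1-t)$ and $[r]_t!=[1]_t\cdots[r]_t$. Let $K[X]_{(m)}$ and $K[X^{\pm1}]_{(m)}$ be the rings of polynomials and of Laurent polynomials in $X_1,\ldots,X_m$. The truncation $\pi_{m,m'}:K[X]_{(m)}\to K[X]_{(m')}$ sets $X_{m'+1},\ldots,X_m$ equal to zero. The graded inverse limit $K[X]_{(\infty)}$ contains the ring $\Lambda$ of symmetric functions over $K$. As usual, $e_r$ and $e_\lambda$ are the elementary symmetric functions \cite{Mac95}. The same notation applies to the variables $Y$.

\subsection{Unit interval graphs and their colorings}

The graph $\Gamma$ encoded by $\se$ has vertex set $[n]$ and an edge $j\to i$ whenever $\se(i)<j<i$. Thus $i$ has $\sa(i)\coloneqq i-1-\se(i)$ earlier neighbors, namely the $\sa(i)$ vertices just before it. Put $\sa(n+1)=0$. We have $\sa(1)=0$, and since $\se$ is weakly increasing,
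\begin{align}\label{Eqn_area}
 \sa(i+1)\leq\sa(i)+1\quad\text{and}\quad\{i-\sa(i),\ldots,i\}\text{ is a clique}\qquad(i\in[n]).
\end{align}

A coloring $\kappa:[n]\to\Z_{>0}$ is proper if adjacent vertices have different colors. Let $\asc(\kappa)$ and $\des(\kappa)$ count the edges $j\to i$ with $\kappa(j)<\kappa(i)$ and with $\kappa(j)>\kappa(i)$, respectively. By definition,
\begin{align*}
 \bX_\Gamma(t)=\sum_{\kappa\text{ proper}}t^{\asc(\kappa)}X_{\kappa(1)}\cdots X_{\kappa(n)}.
\end{align*}
This series is symmetric \cite{SW16}. We will recover this fact in the proof of Theorem~\ref{Main_D}.

\subsection{Affine Hecke algebras}

We set $\HH_1=K[\Pi^{\pm1}]$. For $m\geq2$, the $K$-algebra $\HH_m$ has the defining relations
\begin{gather*}
 (T_i-t)(T_i+1)=0,\qquad \Pi T_i=T_{i+1}\Pi,\\
 T_iT_j=T_jT_i\quad(j\neq i\pm1),\qquad T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1}\quad(m>2).
\end{gather*}
In particular, $tT_i^{-1}=T_i+1-t$. Let $s_i$ exchange the $i$-th and $(i+1)$-st variables. The level one action on $K[X^{\pm1}]_{(m)}$ is determined by
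\begin{align}
 T_i\bullet F&=t\,s_iF+(t-1)\frac{F-s_iF}{1-X_iX_{i+1}^{-1}}
 =tF+(tX_i-X_{i+1})\frac{F-s_iF}{X_{i+1}-X_i},\label{Eqn_T}\\
 \Pi\bullet F&=X_1F(X_2,\ldots,X_m,q^{-1}X_1),\label{Eqn_Pi}
\end{align}
where $1\leq i<m$. This is the usual polynomial representation \cite{Che05}, twisted by the factor $X_1$ in \eqref{Eqn_Pi}. We have $\Pi^n\bullet1=X_1\cdots X_n$, and hence
\begin{align}\label{Eqn_XS}
 \bX^{(m)}_\Gamma(q,t)=\sS^{(m)}_\se\bullet1.
\end{align}

For $1\leq i<m$, the following properties can be read off from \eqref{Eqn_T} and \eqref{Eqn_Pi}.
\begin{enumerate}
 \item[(P1)] $T_i^{\pm1}$ and $\Pi$ preserve $\Z[q^{-1},t^{\pm1}][X_1,\ldots,X_m]$, and have degrees $0$ and $1$.
 \item[(P2)] $T_i\bullet F=tF$ if and only if $s_iF=F$. Multiplication by such an $F$ commutes with $T_i$.
 \item[(P3)] $T_i\bullet X_i=X_{i+1}$ and $T_i\bullet X_{i+1}=tX_i+(t-1)X_{i+1}$. Together with (P2), this shows that $T_i$ preserves the span of the squarefree monomials.
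 \item[(P4)] If $F$ is a polynomial, then $T_i\bullet F\equiv t\,s_iF$ modulo $X_{i+1}$, and $tT_i^{-1}\bullet F\equiv s_iF$ modulo $X_i$.
\end{enumerate}

The Bernstein elements are
\begin{align}\label{Eqn_Y}
 Y_j\coloneqq t^{m-j}\,T_{j-1}\cdots T_1\,\Pi\,T_{m-1}^{-1}\cdots T_j^{-1}\qquad(j\in[m]).
\end{align}
We use the standard facts \cite{Lus89} that they commute with one another, and that
\begin{align}\label{Eqn_Bernstein}
 T_iF=(s_iF)T_i+(t-1)\frac{F-s_iF}{1-Y_iY_{i+1}^{-1}}
\end{align}
for $F\in K[Y^{\pm1}]_{(m)}$ and $1\leq i<m$.

\subsection{Rotation of permutations}

We write $w\in\Sym_m$ as the word $w_1\cdots w_m$ with $w_i=w(i)$, so that $ws_i$ is obtained by exchanging the letters in positions $i$ and $i+1$. The length $\ell(w)$ is the number of inversions. For a reduced expression $w=s_{i_1}\cdots s_{i_l}$, put $T_w=T_{i_1}\cdots T_{i_l}$ and $\tau_w=t^{-\ell(w)}T_w$. These do not depend on the reduced expression, and
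\begin{align}\label{Eqn_descent}
 \tau_wT_i^{-1}=t^{-1}\tau_{ws_i}\qquad\text{if }w_i>w_{i+1}.
\end{align}

\begin{lemma}\label{Lem_rotation}
For every $w\in\Sym_m$, we have $\tau_w\Pi=t^{1-w_1}\,Y_{w_1}\,\tau_{w_2\cdots w_mw_1}$.
\end{lemma}

\begin{proof}
Put $j=w_1$ and $w'=w_2\cdots w_mw_1$. Let $u\in\Sym_{m-1}$ have the same relative order as $w_2\cdots w_m$, and let $u^+$ be its image under $s_i\mapsto s_{i+1}$. Then $w=s_{j-1}\cdots s_1u^+$ and $w'=s_j\cdots s_{m-1}u$. Counting inversions gives $\ell(w)=j-1+\ell(u)$ and $\ell(w')=m-j+\ell(u)$, so lengths add in both products. From $T_{u^+}\Pi=\Pi T_u$ and \eqref{Eqn_Y}, we get
\begin{align*}
 T_w\Pi=T_{j-1}\cdots T_1\Pi\,T_u=t^{j-m}Y_j\,T_j\cdots T_{m-1}T_u=t^{j-m}Y_jT_{w'}.
\end{align*}
It remains to multiply by $t^{-\ell(w)}$.
\end{proof}

Starting from the identity and rotating $r$ times, we obtain
\begin{align}\label{Eqn_Pir}
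 \Pi^r=t^{-\binom r2}\,Y_1\cdots Y_r\,\tau_{(r+1)\cdots m\,1\cdots r}\qquad(0\leq r\leq m).
\end{align}

\section{Quantum multiplications}\label{Sec_quantum}

This section establishes the properties of $\sq$ and $\star$ which do not involve graphs.

\subsection{The map $\sq_{(m)}$}

Let $R\subset K$ be the ring of rational functions of $q$ over $\Q(t)$ with no pole at $q=1$.

\begin{lemma}\label{Lem_q}\leavevmode
\begin{enumerate}
 \item The map $\sq_{(m)}$ is bijective. It restricts to a bijection between polynomials, and to a bijection between polynomials with coefficients in $R$.
 \item For $1\leq i<m$, let $T_i$ act on $K[Y^{\pm1}]_{(m)}$ by \eqref{Eqn_T} with $Y$ in place of $X$. Then $\sq_{(m)}$ commutes with $T_i$. In particular, $F$ is symmetric if and only if $\sq_{(m)}(F)$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
By (P1), the restriction of $\sq_{(m)}$ to homogeneous polynomials of a given degree is a square matrix over $\Z[q^{-1},t^{\pm1}]$ in the monomial bases. At $q=t=1$, the elements $T_i$ and $\Pi$ act as $s_i$ and $X_1s_1\cdots s_{m-1}$. Hence $Y_j$ acts as multiplication by $X_j$, and the matrix becomes the identity. Its determinant is therefore a unit of $R$. This proves (1) for polynomials. If $F$ is a homogeneous Laurent polynomial of degree $d$, then \eqref{Eqn_Pir} for $r=m$ gives
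\begin{align*}
 \sq_{(m)}(Y_1\cdots Y_mF)=t^{\binom m2}\Pi^m\bullet\sq_{(m)}(F)=t^{\binom m2}q^{-d}X_1\cdots X_m\,\sq_{(m)}(F).
\end{align*}
So bijectivity extends to Laurent polynomials.

For (2), apply both sides of \eqref{Eqn_Bernstein} to $1$ and use $T_i\bullet1=t$. The last claim then follows from (1) and (P2).
\end{proof}

\begin{lemma}\label{Lem_elem}
We have $\sq_{(m)}(e_r(Y_1,\ldots,Y_m))=t^{\binom r2}e_r(X_1,\ldots,X_m)$.
\end{lemma}

\begin{proof}
We may assume $r\leq m$. We claim that $\sq_{(m)}(\prod_{i\in I}Y_i)=t^{\binom r2}\prod_{i\in I}X_i$ for each $r$-element subset $I\subset[m]$. For $I=[r]$, this is \eqref{Eqn_Pir} applied to $1$. If $i\in I$ and $i+1\in[m]\setminus I$, then by (P2), (P3) and Lemma~\ref{Lem_q}(2), applying $T_i$ replaces $i$ by $i+1$ on both sides. Every $I$ is reached from $[r]$ by such moves.
\end{proof}

\subsection{Stabilization}

\begin{prop}\label{Prop_stability}
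For $0<m'<m$, we have $\pi_{m,m'}\circ\sq_{(m)}=\sq_{(m')}\circ\pi_{m,m'}$ on $K[Y]_{(m)}$.
\end{prop}

\begin{proof}
It suffices to treat $\pi=\pi_{m,m-1}$, and to show that, as operators on $K[X]_{(m)}$,
\begin{align*}
 \pi Y_m=0,\qquad \pi Y_j=Y_j\pi\quad(j<m).
\end{align*}
Here an operator written to the left of $\pi$ is taken in $\HH_{m-1}$. Let $G\in K[X]_{(m)}$. Since $X_1$ divides $\Pi\bullet G$, repeated use of the first congruence in (P4) shows that $X_m$ divides $Y_m\bullet G=T_{m-1}\cdots T_1\Pi\bullet G$. The second congruence gives
\begin{align*}
 \pi(t\Pi T_{m-1}^{-1}\bullet G)&=X_1\cdot(tT_{m-1}^{-1}\bullet G)(X_2,\ldots,X_{m-1},0,q^{-1}X_1)\\
 &=X_1\cdot G(X_2,\ldots,X_{m-1},q^{-1}X_1,0)=\Pi\bullet\pi(G).
\end{align*}
As $\pi$ commutes with $T_1^{\pm1},\ldots,T_{m-2}^{\pm1}$, the relation $\pi Y_j=Y_j\pi$ now follows from \eqref{Eqn_Y}.
\end{proof}

Hence $\sq$ and $\star$ are well defined on the inverse limits. They can be computed in $m$ variables for each $m$, where
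\begin{align}\label{Eqn_star}
 F\star G=\sq_{(m)}^{-1}(F)\bullet G.
\end{align}

\subsection{Specialization at $q=1$}

\begin{prop}\label{Prop_q=1}
Let $F,G\in K[X]_{(\infty)}$ have coefficients in $R$, and let $G$ be symmetric. Then $F\star G$ has coefficients in $R$ and agrees with $FG$ at $q=1$.
\end{prop}

\begin{proof}
We work in $m$ variables. By Lemma~\ref{Lem_q}(1), $f=\sq_{(m)}^{-1}(F)$ has coefficients in $R$, and hence so does $F\star G=f\bullet G$. At $q=1$, multiplication by $G$ commutes with $\Pi$ and $T_1,\ldots,T_{m-1}$. Therefore $f\bullet G=G\cdot(f\bullet1)=GF$ at $q=1$.
\end{proof}

\subsection{Pieri rule}

The next formula is needed only for Theorem~\ref{Main_C}.

\begin{prop}\label{Prop_Pieri}
For $r\geq0$, we have $e_1\star e_r=(1-q^{-1})[r+1]_t\,e_{r+1}+q^{-1}e_1e_r$.
\end{prop}

\begin{proof}
We work in $m$ variables and put $D=\sum_{j=1}^mT_{j-1}\cdots T_1$. By Lemma~\ref{Lem_elem}, \eqref{Eqn_Y} and (P2), we have $e_1\star e_r=(Y_1+\cdots+Y_m)\bullet e_r=D\Pi\bullet e_r$. By \eqref{Eqn_Pi},
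\begin{align*}
 \Pi\bullet e_r=(1-q^{-1})X_1e_r(X_2,\ldots,X_m)+q^{-1}X_1e_r(X_1,\ldots,X_m).
\end{align*}
Since $D\bullet X_1=e_1$ and $D$ commutes with multiplication by $e_r$, we obtain
\begin{align*}
 e_1\star e_r-q^{-1}e_1e_r=(1-q^{-1})\,D\bullet\bigl(X_1e_r(X_2,\ldots,X_m)\bigr).
\end{align*}
By (P3), the right side contains only squarefree monomials, for every $m$. So the symmetric function on the left is a scalar multiple of $e_{r+1}$. To find the scalar, take $m=r+1$. Then $X_1e_r(X_2,\ldots,X_m)=e_{r+1}$ is symmetric, and $D$ acts on it by $[r+1]_t$.
\end{proof}

\section{$(q,t)$-chromatic symmetric functions}\label{Sec_chromatic}

This section proves Theorem~\ref{Main_D}. We fix $m$ and an $\HH_m$-module $M$.

\subsection{Partial symmetrizers}

For an integer $r\leq m$, put
\begin{align*}
 U_r\coloneqq t^{m-1}\sum_{j=1}^rT_{j-1}^{-1}\cdots T_1^{-1}\Pi,
\end{align*}
so that $U_r=0$ for $r\leq0$. The relation $\Pi T_i=T_{i+1}\Pi$ gives $t^{m-1}\sS^{(m)}_{i,\se(i)}=\Pi^{i-1}U_{m-\sa(i)}\Pi^{-i}$. Hence
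\begin{align}\label{Eqn_SU}
 \sS^{(m)}_\se=U_{m-\sa(1)}U_{m-\sa(2)}\cdots U_{m-\sa(n)}.
\end{align}
For $0\leq r\leq m$, we call $x\in M$ \emph{$r$-symmetric} if $T_ix=tx$ for all $1\leq i<r$.

\begin{lemma}\label{Lem_sym}
Let $1\leq r\leq m$. If $x$ is $(r-1)$-symmetric, then $U_rx$ is $r$-symmetric.
\end{lemma}

\begin{proof}
Put $x_j=T_{j-1}^{-1}\cdots T_1^{-1}\Pi x$ for $j\in[r]$, and fix $1\leq i<r$. By the quadratic relation, $T_i$ acts by $t$ on $x_i+x_{i+1}=(1+T_i^{-1})x_i$. For the other terms, the braid relations give
\begin{align*}
 T_i\cdot T_{j-1}^{-1}\cdots T_1^{-1}\Pi=T_{j-1}^{-1}\cdots T_1^{-1}\Pi\cdot
 \begin{cases}T_{i-1}&\text{if }j<i,\\ T_i&\text{if }j>i+1.\end{cases}
\end{align*}
In both cases the last index lies between $1$ and $r-2$, so $T_ix_j=tx_j$.
\end{proof}

\subsection{Coloring one vertex}

\begin{dfn}
Let $c=c_1\cdots c_k$ be a word of distinct letters from $[m]$, and let $x\in M$ be $(m-k)$-symmetric. We put
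\begin{align*}
 x[c]\coloneqq\tau_wx,\qquad\text{where $w\in\Sym_m$ is any permutation ending in $c$.}
\end{align*}
\end{dfn}

By \eqref{Eqn_descent}, exchanging two adjacent letters among the first $m-k$ letters of $w$ does not change $\tau_wx$. So $x[c]$ is well defined. Clearly $x[\emptyset]=x$ if $x$ is $m$-symmetric, and
\begin{align}\label{Eqn_suffix}
 x[c]=x[c']\qquad\text{if $c'$ is a suffix of $c$ and $x[c']$ is defined.}
\end{align}

\begin{lemma}\label{Lem_color}
Let $1\leq r\leq m$, let $x$ be $(r-1)$-symmetric, and let $c$ be a word of $m-r$ distinct letters from $[m]$. Then
\begin{align*}
 (U_rx)[c]=\sum_{b\in[m],\ b\notin c}t^{\#\{i\,:\,c_i>b\}}\;Y_b\cdot x[cb].
\end{align*}
\end{lemma}

\begin{proof}
The left side is defined by Lemma~\ref{Lem_sym}. To compute it, choose $w=w_1\cdots w_r\,c$ with $w_1>\cdots>w_r$. Let $j\in[r]$ and $b=w_j$. All letters to the left of $b$ are larger than $b$. Hence \eqref{Eqn_descent} moves $b$ to the front, and Lemma~\ref{Lem_rotation} then moves it to the end:
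\begin{align*}
 t^{m-1}\tau_wT_{j-1}^{-1}\cdots T_1^{-1}\Pi x
 =t^{m-j}\,\tau_{b\,w_1\cdots w_{j-1}w_{j+1}\cdots w_r\,c}\,\Pi x
 =t^{(m-b)-(j-1)}\,Y_b\cdot x[cb].
\end{align*}
Of the $m-b$ letters larger than $b$, exactly $j-1$ lie among $w_1,\ldots,w_r$, and the others lie in $c$. Summing over $j$ proves the formula.
\end{proof}

\subsection{Coloring the graph}

\begin{proof}[Proof of Theorem~\ref{Main_D}]
If $\sa(i)\geq m$ for some $i$, then $U_{m-\sa(i)}=0$ and $\Gamma$ has a clique with more than $m$ vertices. Both sides vanish in this case, so we assume $\sa(i)<m$ for all $i$.

Put $v_{n+1}=v$ and $v_i=U_{m-\sa(i)}v_{i+1}$, so that $v_1=\sS^{(m)}_\se v$ by \eqref{Eqn_SU}. By \eqref{Eqn_area} we have $m-\sa(i+1)\geq m-\sa(i)-1$. Hence Lemma~\ref{Lem_sym} shows, by descending induction, that $v_i$ is $(m-\sa(i))$-symmetric.

For $0\leq i\leq n$, let $C_i$ be the set of proper colorings $\kappa:[i]\to[m]$ of the subgraph of $\Gamma$ induced on $[i]$. For $\kappa\in C_i$, let $c(\kappa)$ consist of the last $\sa(i+1)$ letters of $\kappa(1)\cdots\kappa(i)$. These are the colors of the earlier neighbors of $i+1$, and they are distinct by \eqref{Eqn_area}. We claim that
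\begin{align}\label{Eqn_partial}
 v_1=\sum_{\kappa\in C_i}t^{\des(\kappa)}\,Y_{\kappa(1)}\cdots Y_{\kappa(i)}\cdot v_{i+1}[c(\kappa)].
\end{align}
For $i=0$ this reads $v_1=v_1[\emptyset]$. To pass from $i-1$ to $i$, take $\kappa\in C_{i-1}$ and expand $v_i[c(\kappa)]$ by Lemma~\ref{Lem_color}. The letters $b\notin c(\kappa)$ are exactly the colors of the vertex $i$ which extend $\kappa$ to some $\kappa'\in C_i$. The exponent of $t$ in the lemma is $\des(\kappa')-\des(\kappa)$. Moreover $v_{i+1}[c(\kappa)b]=v_{i+1}[c(\kappa')]$ by \eqref{Eqn_suffix}. This proves \eqref{Eqn_partial}.

Taking $i=n$, we obtain
\begin{align*}
 \sS^{(m)}_\se v=P(Y)\,v,\qquad P(Y)\coloneqq\sum_{\kappa\in C_n}t^{\des(\kappa)}Y_{\kappa(1)}\cdots Y_{\kappa(n)}.
\end{align*}
The polynomial $P$ does not depend on $M$ or $v$. In the level one representation with $v=1$, the vector $\sq_{(m)}(P)=v_1$ is $m$-symmetric, so $P$ is symmetric by (P2) and Lemma~\ref{Lem_q}(2). In particular, $P$ is unchanged by reversing the order of the $m$ colors. This reversal exchanges $\des$ and $\asc$, and therefore $P=\bY^{(m)}_\Gamma(t)$.
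\end{proof}

\begin{exa}
Let $m=2$ and $\se=(0,0,1)$, so that $\Gamma$ is the path $1\to2\to3$. The recursion reads
\begin{align*}
 v_1&=Y_1\cdot v_2[1]+Y_2\cdot v_2[2]\\
 &=Y_1Y_2\cdot v_3[2]+tY_2Y_1\cdot v_3[1]=(tY_1Y_2Y_1+tY_2Y_1Y_2)\,v.
\end{align*}
By Lemma~\ref{Lem_elem} and Proposition~\ref{Prop_Pieri}, $\bX^{(2)}_\Gamma(q,t)=t^2\,e_1\star e_2=q^{-1}t^2(X_1+X_2)X_1X_2$. This agrees with the value computed in \cite{Hik25}.
\end{exa}

\section{Main theorems}

Theorem~\ref{Main_D} for the vector $1$ of the level one representation, combined with \eqref{Eqn_XS}, gives
\begin{align}\label{Eqn_main}
 \bX^{(m)}_\Gamma(q,t)=\sq_{(m)}\bigl(\bY^{(m)}_\Gamma(t)\bigr)\qquad\text{for every }m\geq1.
\end{align}

\subsection{Proof of Theorem~\ref{Main_B}}

Assertion (1) is Lemma~\ref{Lem_q}(1) together with Proposition~\ref{Prop_stability}. Assertion (2) follows from Lemma~\ref{Lem_q}(2) and Proposition~\ref{Prop_q=1}. By Proposition~\ref{Prop_stability}, the right side of \eqref{Eqn_main} is compatible with truncation. Hence so is the left side, and the inverse limit of \eqref{Eqn_main} is (3). Assertion (4) follows from Lemma~\ref{Lem_elem} and the definition of $\star$. \qed

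\subsection{Proof of Theorem~\ref{Main_A}}

In (1), symmetry was shown in the proof of Theorem~\ref{Main_D}, and the claim about coefficients follows from \eqref{Eqn_SU} and (P1). Assertion (2) has just been proved. By Theorem~\ref{Main_B}(3) and (4),
\begin{align}\label{Eqn_expansion}
 \bX_\Gamma(q,t)=\sum_{\lambda\vdash n}c_\lambda(\Gamma;t)\,t^{\sum_i\binom{\lambda_i}2}\,e^{(q,t)}_\lambda(X).
\end{align}
By Proposition~\ref{Prop_q=1}, $e^{(q,t)}_\lambda$ becomes $e_\lambda$ at $q=1$. This gives (3). \qed

\subsection{Proof of Theorem~\ref{Main_C}}

We start with (3). Apply Theorem~\ref{Main_D} to the one-dimensional module on which every $T_i$ acts by $t$ and $\Pi$ acts by $1$. There $Y_j$ acts by $t^{j-1}$, and $U_r$ acts by $t^{m-r}[r]_t$ for $r\in[m]$. For $m\geq n$, we recover the known principal specialization (cf.\ \cite{CMP23})
\begin{align*}
 \sum_{\lambda\vdash n}c_\lambda(\Gamma;t)\,e_\lambda(1,t,\ldots,t^{m-1})=\prod_{i=1}^nt^{\sa(i)}[m-\sa(i)]_t.
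\end{align*}
Let $m\to\infty$ in $\Q[[t]]$. By Euler's identity \cite[I.2, Example~4]{Mac95},
\begin{align*}
 e_r(1,t,t^2,\ldots)=\frac{t^{\binom r2}}{(1-t)^r\,[r]_t!}.
\end{align*}
We also have $\sum_i\binom{\lambda_i}2=\binom n2-|\se_\lambda|$ and $\sum_i\sa(i)=\binom n2-|\se|$. After multiplying by $(1-t)^n$, we therefore obtain
\begin{align}\label{Eqn_sum}
 \sum_{\lambda\vdash n}t^{\binom n2-|\se_\lambda|}\frac{c_\lambda(\Gamma;t)}{\prod_i[\lambda_i]_t!}=t^{\binom n2-|\se|},
\end{align}
which is (3).

Next we prove (2). By \eqref{Eqn_star} and Lemma~\ref{Lem_elem}, the operator $e_r\star(-)$ is given in $m$ variables by the action of $t^{-\binom r2}e_r(Y)$. By (P1), it preserves the symmetric functions with coefficients in $\Q(t)[q^{-1}]$. Setting $q^{-1}=0$, we get commuting operators $E_r$ on the symmetric functions over $\Q(t)$. They satisfy $E_r1=e_r$, and Proposition~\ref{Prop_Pieri} gives $E_1e_r=[r+1]_te_{r+1}$. Hence
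\begin{align*}
 E_re_s=\frac{E_rE_1^s1}{[s]_t!}=\frac{E_1^se_r}{[s]_t!}=\frac{[r+s]_t!}{[r]_t!\,[s]_t!}\,e_{r+s}.
\end{align*}
Since $\lim_{q\to\infty}e^{(q,t)}_\lambda=E_{\lambda_1}\cdots E_{\lambda_l}1$, assertion (2) follows by induction on $l$.

Finally, let $q\to\infty$ in \eqref{Eqn_expansion}. Substituting (2) and then \eqref{Eqn_sum} gives (1). \qed

\end{document}
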